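\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage{times}

\newcommand{\opt}{\operatorname{\textsc{Opt}}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tM}{\mathsf{M}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tE}{\mathsf{E}}

\begin{document}

\title{Online Bin Packing with Constant Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
We study how well $n$ items can be packed online with $o(n)$ bits of advice. The best competitive ratio was known to lie between $4-2\sqrt2\approx1.172$ and $1.47012$. We give an algorithm that is $(5/4+\varepsilon)$-competitive with a number of advice bits depending only on $\varepsilon$, which proves a conjecture of Boyar, Kamali, Larsen, and L\'opez-Ortiz. We also show that the algorithm is optimal: there is a threshold $R$ such that it achieves every ratio above $R$ with constant advice, while every ratio below $R$ requires $\Omega(n)$ bits. For items larger than $1/3$, the threshold is exactly $(1+\sqrt2)/2\approx 1.2071$. For general items it is strictly larger, and we prove $1.2079<R\le 5/4$.
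\end{abstract}

\section{Introduction}

An instance of the \emph{online bin packing} problem is a sequence of \emph{items} with sizes in $(0,1]$. Each item must be assigned to a \emph{bin} of capacity $1$ before the next one is seen, and the cost is the number of bins used. An algorithm is judged by its competitive ratio, which compares its cost on long sequences with that of an optimal offline algorithm $\opt$. With no information about the future, this ratio is at least $1.54278$~\cite{BBDEL}.

Advice complexity~\cite{BKKKM,EFKR} measures how much information about the future is needed to do better. Its study for bin packing was initiated by Boyar, Kamali, Larsen, and L\'opez-Ortiz~\cite{BKLL}. They obtained ratio $3/2$ with $\log n+o(\log n)$ bits and ratio $4/3+\varepsilon$ with $2n+o(n)$ bits, and they showed that ratios below $9/8$ require $\Omega(n)$ bits. They conjectured that some ratio below $4/3$ is attainable with sublinear advice.

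Linear advice is now well understood. Zhao and Shen~\cite{ZS} reached $5/4$ with $3n+o(n)$ bits, and Renault, Ros\'en, and van Stee~\cite{RRS} reached $1+\varepsilon$ with $O(\frac1\varepsilon\log\frac1\varepsilon)$ bits per item. For sublinear advice, the best upper bound we are aware of is $1.47012+\varepsilon$, due to Angelopoulos et al.~\cite{ADKRR}, whose algorithm uses constant advice. They also raised the lower bound to $7/6$, and Mikkelsen~\cite{Mik} raised it further to $4-2\sqrt2$. Fekete et al.~\cite{FGKS} studied very small amounts of advice, in the equivalent form of several algorithms running in parallel.

\subsection{Model}

We use the advice-on-tape model, as in~\cite{BKLL}.

\begin{definition}
An online algorithm $\A$ with advice chooses the bin for each item as a function of the items seen so far, including the current one, and of an advice tape. It is \emph{$c$-competitive with $b(n)$ bits of advice} if there is a constant $c_0\ge0$ with the following property. For every sequence $\sigma$ of length at most $n$, there is a tape on which $\A$ reads only the first $b(n)$ bits and $\A(\sigma)\le c\opt(\sigma)+c_0$.
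\end{definition}

Algorithms are deterministic, and their running time is not restricted. We adopt the convention that an item gets a new bin whenever the prescribed placement is undefined or infeasible. Thus, every tape leads to a valid packing with at most one bin per item. We write $z^+=\max\{z,0\}$.

\subsection{Contribution}

We show that the advice complexity of bin packing has a sharp threshold $R$. Every ratio $c>R$ is achieved with a number of bits that depends only on $c$ (Theorem~\ref{thConst}), and every ratio $c<R$ requires $\Omega(n)$ bits (Theorem~\ref{thSharp}). Hence, up to an arbitrarily small $\varepsilon$, our algorithm is optimal among all algorithms with sublinear advice. Together with~\cite{RRS}, this shows that the advice complexity is $\Theta(n)$ for $1<c<R$.

Next, we prove $R\le5/4$ (Theorem~\ref{thUpper}). This improves the bound $1.47012$ of~\cite{ADKRR} and settles the conjecture of~\cite{BKLL}. It also improves the linear-advice algorithm of~\cite{BKLL} in both respects: the ratio drops from $4/3+\varepsilon$ to $5/4+\varepsilon$, and the advice drops from $2n+o(n)$ bits to a constant.

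Finally, we improve the lower bound of~\cite{Mik} to $R>1.2079$ (Theorem~\ref{thLower}). For items larger than $1/3$, our upper and lower bounds meet at $(1+\sqrt2)/2$. We do not determine the numerical value of $R$ for general items.

Several ingredients come from earlier work. Linear grouping is due to Fernandez de la Vega and Lueker~\cite{FL}, and it was combined with advice in~\cite{RRS}. We round vertex solutions in the manner of~\cite{LST}. Information-theoretic arguments about advice go back to~\cite{EFKR,Mik}. Our lower bound builds on the binary search adversary of~\cite{BKLL} and on the use of biased coins in~\cite{Mik}.

\section{An Algorithm with Constant Advice}\label{secAlg}

A few bits of advice cannot specify an item size exactly, but the algorithm can learn exact sizes from the items it has already packed. It uses these sizes to classify later items. The advice only tells it in what proportions to apply a bounded number of rules for filling a bin.

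Let $K,T,Q,D$ be positive integer parameters. The notation $O(1)$ hides quantities that do not depend on the input. A sequence is \emph{regular} if all its items have size at least $1/K$ and its length has the form $n=Tm$. We cut it into $T$ \emph{phases} of $m$ items each.

To apply \emph{linear grouping}~\cite{FL} to $N$ items is to sort them and split them into $G$ consecutive parts whose cardinalities are non-decreasing and differ by at most one. Raising each item to the largest size in its part increases $\opt$ by at most $N/G+1$. Indeed, each part can take the places of the next one, while the items of the last part get new bins.

We define cells and groups phase by phase. Let $z_1,z_2,\dots$ list the rounded sizes of the groups of all phases before phase $j$. The \emph{thresholds} of phase $j$ are the numbers in $[0,1]$ of the form
\[
\Big(a_0+\sum_i a_iz_i\Big)\Big/a,\qquad a,a_0,a_1,\ldots\in\mathbb Z,\quad |a_i|\le D,\quad 1\le a\le D.
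\]
The \emph{cells} of phase $j$ are the thresholds themselves and the open intervals between consecutive thresholds. An item belongs to the cell of its phase that contains its size. We write $n_v$ for the number of items in cell $v$ and ignore empty cells. Linear grouping splits the items of each cell into $Q$ \emph{groups}. The \emph{rounded size} of a group, and of each of its items, is the largest size in the group. It lies in the same cell.

The number of cells is bounded in terms of $T,Q,D$. An algorithm that knows $m$ knows the cell of an item on arrival, and it learns the group at the end of the phase. The rounded sequence $\hat\sigma$ satisfies
\begin{equation}\label{eqRound}
\opt(\hat\sigma)\le\opt(\sigma)+n/Q+O(1).
\end{equation}

\begin{definition}
A \emph{recipe} is a rooted tree with one level for each phase. A node at level $j$ carries a list of at most $K$ cells of phase $j$, possibly with repetitions. To execute the node, draw independently a uniformly random item from each listed cell. Then move to the child indexed by the group of the first item drawn, or to the only child if the list is empty. The rounded sizes of all items drawn must sum to at most $1$ in every execution.
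\end{definition}

Cells and groups are named by their ranks, so the number of recipes is bounded in terms of the parameters. A recipe that also uses private randomness is a convex combination of recipes. Let $a_{\pi v}$ be the expected number of draws that recipe $\pi$ makes from cell $v$, and define
\[
\LP(\sigma)=\min\Big\{\sum_\pi x_\pi \;:\; \sum_\pi a_{\pi v}x_\pi\ge n_v\text{ for all }v,\ \ x\ge0\Big\}.
\]
Recipes with a single draw show that $\LP(\sigma)\le n$.

\begin{lemma}\label{lemImpl}
For all parameters and all $\varepsilon>0$, there is a finite family of online algorithms, each given $m$, such that every regular sequence $\sigma$ is packed by one of them into at most $\LP(\sigma)+\varepsilon n+O(1)$ bins.
\end{lemma}

\begin{proof}
Take an optimal solution $x$. We may assume that all covering constraints are tight. Otherwise, skip each draw from an oversupplied cell with a suitable probability, and simulate its outcome privately.

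A \emph{position} consists of a recipe $\pi$, a node of $\pi$, and an entry of the node's list. For a position $s$ whose entry is $v$, define $p_s$ so that $p_sn_v$ equals $x_\pi$ times the probability of reaching the node. The numbers $p_s$ sum to $1$ over the $N$ positions of $v$.

Fix a large integer $L$, and put the $i$th arriving item of $v$ in \emph{lane} $i\bmod L$. Consider the fractional assignments of lanes to positions in which each position $s$ receives exactly a $p_s$ fraction of each group of $v$. They form a non-empty polytope, defined by non-negativity and $L+QN$ equations. A vertex of this polytope splits at most $QN$ lanes, and we assign each of those to an arbitrary position of $v$. Write $\approx$ for equality up to $Cn/L+O(1)$, where $C$ depends only on $K,T,Q,D$. Position $s$ then receives $\approx p_s|g|$ items from each group $g$ of $v$.

An algorithm in the family is specified by the lane assignments and the integers $\lfloor x_\pi L/n\rfloor\le L$. It starts with $\lfloor x_\pi L/n\rfloor\lfloor n/L\rfloor\approx x_\pi$ empty bins at the root of each recipe $\pi$. The lane of an arriving item determines a position. The item goes to a bin at the corresponding node in which this position is still vacant, or to a new bin if there is none. At the end of the phase, each bin moves to the child indicated by the group of its first entry. If that entry is vacant, the bin is closed. A bin at a node with an empty list moves to the only child.

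No bin overflows, since its content is part of an execution of a recipe. By induction on the level, the number of bins at a node of $\pi$ is $\approx x_\pi$ times the probability of reaching that node. Hence $\approx0$ items get new bins, and it remains to choose $L$ large enough.
\qed
\end{proof}

\begin{definition}
A number $c$ is \emph{admissible} if, for all $K$ and all $\varepsilon>0$, there are $T,Q,D$ such that $\LP(\sigma)\le c\opt(\sigma)+\varepsilon n+O(1)$ for all regular sequences. Let $R$ be the infimum of the admissible numbers.
\end{definition}

\begin{theorem}\label{thConst}
For every $c>R$, there is a $c$-competitive algorithm that reads a constant number of advice bits.
\end{theorem}

\begin{proof}
Choose an admissible $c'<c$ and a large integer $q$. Set $K=q^2$ and $\varepsilon=1/q^3$.

Items smaller than $1/K$ are packed by Next-Fit into containers of size $1/q$, and each container is treated as an item that arrives when it is opened. All containers but one are filled to a fraction of at least $1-1/q$. Remove the items smaller than $1/K$ from an optimal packing and add the containers by First-Fit. If this opens a bin, then all bins but one have level above $1-1/q$. So the optimal cost of the new sequence is at most $(1-1/q)^{-2}$ times the original one, plus $O(1)$. From now on, all items have size at least $1/K$, and so $n\le K\opt(\sigma)$.

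It remains to do without knowledge of $m$. Let $m_i=\lfloor(1+\varepsilon)^i\rfloor$ for $i\ge0$, and choose $J$ with $(1+\varepsilon)^{-J}\le\varepsilon/(1+\varepsilon)$. The advice consists of a residue modulo $J$ and a member of the family of Lemma~\ref{lemImpl}. The algorithm cuts the input into segments of lengths $Tm_i$, where $i$ runs through the residue class in increasing order. It applies the given member to each segment separately.

With the residue of $i$, the segment of length $Tm_i$ ends at some time $S_i\le T(1+\varepsilon)^{i+1}$. Assume $n\ge T$, and let $i$ be largest with $S_i\le n$. Then $n<S_{i+1}\le(1+\varepsilon)^2T(m_i+1)$, so all but $2\varepsilon n+T$ items lie in this segment. The oracle gives the residue of $i$ and the best member for this segment. The cost is at most
\[
c'\opt(\sigma)+4\varepsilon n+O(1)\le(c'+4/q)\opt(\sigma)+O(1),
\]
which suffices for large $q$.
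\qed
\end{proof}

\section{A Matching Lower Bound for Sublinear Advice}

We now turn any algorithm with sublinear advice into a solution of the linear program. The idea is to run it on a sample containing one item from each phase. The first lemma disguises the sample so that an item reveals only its cell at the time it is packed.

\begin{lemma}\label{lemDisguise}
Let $D$ be sufficiently large in terms of $T$. To every choice of rounded sizes $z_1,\dots,z_T$, one from each phase, we can assign sizes $u_1,\dots,u_T\in(0,1]$ such that
\begin{enumerate}
\item $u_j$ depends only on $z_1,\dots,z_{j-1}$ and the cell of $z_j$, and
\item for every set $I$ of indices, $\sum_{j\in I}u_j\le1$ if and only if $\sum_{j\in I}z_j\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is a Fourier--Motzkin argument. Let $h_T=1$, $h_{j-1}=2h_j^2$, and $D\ge h_1$. We maintain that every affine form with integer coefficients of absolute value at most $h_j$ has the same sign at $(z_1,\dots,z_j)$ as at $(u_1,\dots,u_j)$.

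Call the numbers $(a_0+\sum_{i<j}a_iz_i)/a$, with integers $|a_i|\le h_j$ and $1\le a\le h_j$, the \emph{cuts} of $z$, and define the cuts of $u$ likewise. Two cuts are compared by a form with coefficients at most $2h_j^2=h_{j-1}$. Hence, the cuts of $z$ and those of $u$ are ordered in the same way. If $z_j$ equals a cut, let $u_j$ be the corresponding cut of $u$. Otherwise, let $u_j$ be the midpoint of the corresponding gap. This preserves the invariant, and $u_j\in(0,1]$ because $0$ and $1$ are cuts. The cuts of $z$ in $[0,1]$ are thresholds, so the choice depends on $z_j$ only through its cell.
\qed
\end{proof}

\begin{theorem}\label{thSharp}
For every $c<R$, every $c$-competitive algorithm needs $\Omega(n)$ bits of advice.
\end{theorem}

\begin{proof}
Let $\A$ be $c$-competitive with $b(n)$ bits, where $\liminf b(n)/n=0$. We show that $c$ is admissible. Fix a regular sequence $\sigma$ and put $b=b(T)$. Let $\mu_j$ be the distribution of the group of a uniformly random item of phase $j$. Draw $Z_j\sim\mu_j$ independently, and view $Z=(Z_1,\dots,Z_T)$ as a sequence of rounded sizes.

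\medskip\noindent\emph{The cost of the sample.}
Apply linear grouping with $G$ parts to $\hat\sigma$. We obtain a packing with at most $\opt(\hat\sigma)+n/G+1$ bins that remains feasible when items are replaced by others from the same parts. Its bins have at most $(G+1)^K$ patterns. Divide the multiplicity of each pattern by $m$ and round up. The resulting bins have room for the expected number of sampled items from each part. The expected overflow of a part is at most its standard deviation, which is at most $\sqrt T$. Therefore
\begin{equation}\label{eqSample}
\Ex[\opt(Z)]\le(\opt(\hat\sigma)+n/G+1)/m+(G+1)^K+G\sqrt T.
\end{equation}

\noindent\emph{Packing a sample online.}
Let $u(Z)$ be the sequence given by Lemma~\ref{lemDisguise}, and let $\Phi\in\{0,1\}^b$ be the advice of $\A$ for it. Let $\mu_j'$ be the conditional distribution of $Z_j$ given $\Phi$ and $Z_{<j}$. The $Z_j$ are independent, so the chain rule for mutual information gives $\sum_j\Ex[\mathrm{KL}(\mu_j'\|\mu_j)]\le b\ln2$. By the inequalities of Pinsker and Cauchy--Schwarz, the expected total variation distances between $\mu_j'$ and $\mu_j$ sum to at most $\sqrt{Tb}$.

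The following randomized procedure packs independent samples $X_j\sim\mu_j$. It first draws $\Phi$ from its marginal distribution, and then simulates $\A$ with this advice on a sequence $u(Z)$ that it generates step by step. Each simulated bin has a \emph{current} real bin, opened when needed. At step $j$, the procedure finds the simulated bin that $\A$ would choose for the last item of $u(Z_{<j},X_j)$, and it puts $X_j$ in the current real bin. It then draws $Z_j\sim\mu_j'$, maximally coupled with $X_j$, and advances the simulation with $Z_j$. If $Z_j\ne X_j$, the real bin that received $X_j$ is closed and ceases to be current.

A current real bin holds a subset of the items $Z_i$ of its simulated bin, so the packing is feasible by Lemma~\ref{lemDisguise}. The pair $(\Phi,Z)$ has its original distribution. Hence, the expected number of real bins is at most $c\Ex[\opt(Z)]+c_0+\sqrt{Tb}$.

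\medskip\noindent\emph{Extracting recipes.}
The bin chosen for $X_j$ depends only on the past and the cell of $X_j$. Condition on a real bin being opened at step $s$, and follow this bin. Given the groups it has received so far, and given that it receives an item from cell $v$ at step $j$, the group of this item is distributed as for a uniform draw from $v$. So its content is distributed as the outcome of a randomized recipe, namely the one that chooses each draw with the corresponding conditional probability.

Give this recipe the coefficient $m\cdot\Pr[\text{a bin is opened at step }s]$. Summed over $s$, cell $v$ is drawn from $m\cdot n_v/m=n_v$ times in expectation. Thus $\LP(\sigma)$ is at most $m$ times the expected number of real bins. By \eqref{eqRound} and \eqref{eqSample},
\[
\LP(\sigma)\le c\opt(\sigma)+n\Big(\frac cQ+\frac cG+\frac{c(G+1)^K+cG\sqrt T+c_0}{T}+\sqrt{\frac bT}\Big)+O(1).
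\]
Choose $Q$ and $G$ large, then a large $T$ with $b(T)/T$ small, and finally $D$.
\qed
\end{proof}

\section{An Upper Bound on the Threshold}

In this section, we bound $\LP(\sigma)$ through its dual. Fix $K\ge3$, $D=24K^2$, an integer $G$, a number $\eta>0$, and a regular sequence with $n\ge4G$. All sizes are rounded sizes.

An optimal dual solution gives each cell $v$, and each of its items, a \emph{weight} $y_v\ge0$. The total weight of the items is $\LP(\sigma)$, and every recipe collects expected weight at most $1$. The \emph{top} $t_v$ is the largest size in $v$. For a multiset $P$ of cells, $t(P)$ and $y(P)$ denote the sums of the tops and of the weights. We call $P$ \emph{safe} if $t(P)\le1$, in which case $y(P)\le1$. In particular, $y_v\le1/k$ if $t_v\le1/k$.

\paragraph{Substitutes.}
For $k\in\{2,3,4\}$, consider the largest weight of a cell with top at most $1/k$ in phase $j$ or later, taken as $0$ if there is none. This quantity is non-increasing in $j$. Call phase $j$ \emph{unstable} if, for some $k$, it drops by more than $\eta$ from $j$ to $j+1$. There are at most $3/\eta$ unstable phases.

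In any other phase, a cell $v$ with $1/(k+1)<t_v\le1/k$ has a \emph{substitute}. This is a cell of a later phase with top at most $1/k$ and weight at least $y_v-\eta$, or no draw at all if $y_v\le\eta$. We divide all weights by $1+3\eta$. The bound of $1$ then holds for recipes that use at most three substitutes per execution, even when we count a substitute for $v$ as having top $1/k$ and weight $y_v$.

\paragraph{Kept bins.}
Use linear grouping to split $\hat\sigma$ into $G$ \emph{classes}. Take a packing with at most $\opt(\hat\sigma)+n/G+1$ bins that remains feasible when items are replaced by others of the same classes. Permute each class uniformly at random. Two given places in a bin then hold items of the same phase with probability at most $m/(n/G-2)\le2G/T$. So we can fix permutations for which at most $KGn/T$ bins have two items of the same phase.

Discard these bins. Also discard all bins that have an item from an unstable phase, or from a phase in which some class appears for the first time. The other bins are \emph{kept}. The discarded bins contain at most
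\begin{equation}\label{eqDiscard}
K(3/\eta+G+KG)\,n/T
\end{equation}
items. The items of a kept bin have distinct phases, and we denote them by their cells.

An item is \emph{high} if it belongs to the highest class that meets its cell, and \emph{low} otherwise. The \emph{slot size} $x$ of a high item is the top of its cell. The slot size of a low item is the largest size of a low item in its cell. If $v$ has low items, let $r_v$ be its number of high items divided by its number of low items.

\begin{lemma}\label{lemRules}
Consider a kept bin, and let its weight be $1+\delta$.
\begin{enumerate}
\item[(a)] Its slot sizes sum to at most $1$.
\item[(b)] Suppose $\sum_v a_vx_v\le a$, where $a_v\in\{0,1,2\}$ and $a\in\{1,\frac34,\frac23\}$. This remains true if $x_v$ is replaced by $t_v$ for the latest item with $a_v>0$. Also, if $w$ precedes $v$ and $x_v\le t_w$, then $t_v\le t_w$.
\item[(c)] Deleting any item makes the bin safe, so $\delta\le y_v$ for each of its items. If $x_w\le x_v-1/24$ for two of its items, then $\delta\le y_v-y_w$.
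\item[(d)] Let $v$ be an item of the bin. Let $P$ be a multiset of cells no later than $v$, and let $U,F$ be multisets of later cells, each containing at most three substitutes. Suppose that $t(P)+x_v+t(U)\le1$ and $t(P)+t_v+t(F)\le1$. Define
\[
\text{gain}=y(P)+y_v+y(U)-1,\qquad\text{deficit}=1-y(P)-y_v-y(F).
\]
If $v$ is high, then $\text{gain}\le0$. If $v$ is low, then $r_v\cdot\text{deficit}\ge\text{gain}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that the cell of an item of the bin is an open interval meeting three classes. It then contains all sizes of the middle class. This class appeared in an earlier phase, so one of its sizes is a threshold, a contradiction. Hence, each cell in question is a single point or meets at most two classes. In both cases, the slot size of an item is the size of some item of the same class.

(b) The slot sizes and tops of earlier items are rounded sizes of earlier groups. So each inequality bounds $x_v$ by a threshold, and the whole cell of $v$ obeys this bound.

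(c) Cells have width at most $1/D$. Raising all slot sizes to tops therefore adds at most $K/D\le\min\{1/K,1/24\}$. So the bin becomes safe if we delete $v$ or replace it by a copy of $w$.

(d) If $v$ is high, then $P$, $v$, and $U$ together are safe. Let $v$ be low. The deficit is non-negative, so assume that the gain is positive. Consider the recipe that draws $P$ and $v$ and branches on the group drawn from $v$. It continues with $U$ if the size is at most $x_v$, and with $F$ otherwise. The first branch has probability at least $1/(1+r_v)$, and the expected weight is at most $1$.
\qed
\end{proof}

We refer to (d) as \emph{testing} $v$. Unless stated otherwise, $P$ is empty and $F$ consists of $k-1$ substitutes for $v$, where $1/(k+1)<t_v\le1/k$. The deficit is then $1-ky_v$. Note that a positive gain forces $v$ to be low and the deficit to be positive.

\paragraph{Charges.}
We will choose a multiplier $\lambda_v\in[0,1]$ for each cell. The \emph{charged weight} of an item is $y_v+\lambda_v$ if it is high, and $y_v-r_v\lambda_v$ if it is low. Charging does not decrease the total weight of any cell. Our goal is to bound the charged weight of each kept bin.

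We use the following types. A cell has a single type, since the endpoints are thresholds.
\[
\begin{array}{c|cccccc}
\text{type}&\tH&\tB&\tM&\tC&\tS&\tE\\\hline
\text{sizes}&\ (\frac23,1]\ &\ (\frac12,\frac23]\ &\ (\frac13,\frac12]\ &\ (\frac14,\frac13]\ &\ (\frac15,\frac14]\ &\ (\frac16,\frac15]
\end{array}
\]
Items are \emph{large} if they exceed $1/2$, \emph{medium} if they have type $\tM$, and \emph{small} if they are at most $1/3$. Let
\[
\gamma=\max\{y(P):t(P)\le1/3\}.
\]
A small item has weight at most $\gamma$, and an item of size at most $1/6$ has weight at most $\gamma/2$. An item of type $\tB$ has weight at most $1-\gamma$. The next three lemmas cover the possible values of $\gamma$. Multipliers that are not specified are zero. Throughout, $\rho=(\sqrt2-1)/2$.

\begin{lemma}\label{lemCase1}
If $\gamma\le1/8$, there are multipliers for which every kept bin has charged weight at most $5/4$. If there are no small items, the bound is $1+\rho$.
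\end{lemma}

\begin{proof}
For a large cell $v$, let $k_v=1$ and $s_v=\sqrt2\,y_v-1/2$. For a medium cell, let $k_v=2$ and $s_v=(1+\sqrt2)y_v-\sqrt2/4$. Let $d_v$ be the minimum of $1-k_vy_v$ and all values $1-y_v-y_w$ such that $w$ is later than $v$ and $t_v+t_w\le1$. Each of these values can serve as the deficit when testing $v$. Set $\lambda_v=s_v^+d_v$.

We have $s_v\le1$. Maximizing the quadratic $s_v(1-k_vy_v)$ shows that $\lambda_v<0.151$. Similarly, $y_v+\lambda_v\le1$ for large cells and $y_v+\lambda_v<0.526$ for medium cells. Let $W$ be the weight of the small items in the bin.

Suppose the bin has at most one item that is not small. If some item has size at most $1/6$, the charged weight is at most $1+\gamma/2+0.151$ by Lemma~\ref{lemRules}(c). Otherwise, it is at most $1+2\gamma$, $0.526+3\gamma$, or $1+\gamma$, according as the bin has a large item, a medium item, or neither.

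Suppose the bin has two medium items. If it has several small items, then one has size at most $1/6$, and the tops of the others sum to at most $1/3$. So in any case $W\le3\gamma/2$, and the charged weight is at most $1.052+W$.

Suppose the bin has a large and a medium item whose tops sum to at most $1$. The earlier one, $v$, has $\lambda_v\le d_v\le1-y_v-y_w$, where $w$ is the later one. So the charged weight is at most $1.151+W$. If there are several small items, then one has size at most $1/12$, and the tops of the others sum to at most $1/6$. So in any case $W\le3\gamma/4$. All bounds so far are at most $5/4$, and at most $1.151<1+\rho$ if there are no small items.

There remains a bin with a large and a medium item whose tops sum to more than $1$. By Lemma~\ref{lemRules}(b) and (c), it has no other item, and the earlier item $v$ is low. Let $w$ be the later item. If $\delta\le0$, the charged weight is at most $1.151$. Otherwise, test $v$ with $U=\{w\}$. The charged weight is at most
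\[
1+\delta(1-s_v)+s_w^+(1-k_wy_w).
\]
If $s_w<0$, then $w$ is medium, since $\delta>0$. Then $\delta\le y_w<0.147$, and we are done because the large item $v$ has $s_v>0$. So let $s_w\ge0$. Write the weights of the medium and the large item as $\sqrt2/4+\alpha$ and $(2+\sqrt2)/4+\beta$. The displayed expression equals
\[
\begin{array}{ll}
1+\rho-(1+\sqrt2)(\alpha^2+\alpha\beta)-\sqrt2\,\beta^2&\quad\text{if $v$ is medium,}\\[2pt]
1+\rho-\sqrt2(\beta^2+\alpha\beta)-2(1+\sqrt2)\alpha^2&\quad\text{if $v$ is large.}
\end{array}
\]
Both quadratic forms are negative definite.
\qed
\end{proof}

\begin{lemma}\label{lemCase2}
If $1/8<\gamma\le1/4$, there are multipliers for which every kept bin has charged weight at most $5/4$.
\end{lemma}

\begin{proof}
Let $\omega=1/4-\gamma<1/8$. For a cell of type $\tB$ with weight $1-\beta$, set $\lambda_\tB=\beta(1-4\beta)^+$. Since $\beta\ge\gamma$, we have $\lambda_\tB\le\min\{1/16,\omega,\beta/2\}$. For a medium cell with weight $y$, set $\lambda_\tM=\min\{1/4-y^2,\,3\omega/4\}$. Then $y+\lambda_\tM\le1/2$.

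A bin with a single item has charged weight at most $1$. A bin with a small item and at most one item of type $\tB$ or $\tM$ has charged weight at most $1+\gamma+\omega=5/4$. For a bin with two such items and an item of size at most $1/6$, the bound is
\[
1+\gamma/2+3\omega/4+\max\{3\omega/4,1/16\}\le5/4.
\]
For any other bin with two medium items, the bound is $1+\gamma$.

There remains a bin consisting of one item of type $\tB$ and one of type $\tM$, with $\delta=y-\beta$. As $\lambda_\tB+\lambda_\tM<1/4$, assume $\delta>0$. We test the earlier item with $U$ consisting of the later one, which is possible by Lemma~\ref{lemRules}(b). If the item of type $\tB$ is earlier, the charged weight exceeds $1$ by at most
\[
4\beta(y-\beta)+\lambda_\tM\le y^2+\lambda_\tM\le1/4.
\]

Now let the medium item be earlier, and put $e=1/2-y$. We need $\delta+\lambda_\tB-\lambda_\tM\delta/(2e)\le1/4$. This is clear if $\beta\ge1/4$, so let $p=1/4-\beta\in(0,\omega]$. If $\lambda_\tM=1/4-y^2$, the left side equals $(y-\beta)(3-2y)/4+\lambda_\tB$. This increases with $y\le 1/2$, so it is at most $(1/2-\beta)/2+\beta/2=1/4$.

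Otherwise, $\lambda_\tM\ge3p/4$. Let $X=\delta+\lambda_\tB-1/4=2p(1-2p)-e$, and assume $X>0$. Then $\delta>3/16$, so $\lambda_\tM\delta/(2e)\ge9p/(128e)$. On the other hand, $eX\le p^2(1-2p)^2\le9p/128$ because $p\le1/8$.
\qed
\end{proof}

\begin{lemma}\label{lemCase3}
If $\gamma>1/4$, there are multipliers for which every kept bin has charged weight at most $5/4$.
\end{lemma}

\begin{proof}
Give the types $\tH,\tB,\tM,\tC,\tS,\tE$ the \emph{nominal weights} $1,\frac34,\frac12,\frac13,\frac14,\frac15$. For a cell of one of these types, let $e\ge0$ be its nominal weight minus its weight. For type $\tC$, let $u=(y-1/4)^+\le1/12$. Set
\[
\lambda_\tH=\lambda_\tM=e(1-8e)^+,\quad
\lambda_\tB=\min\{\tfrac e2,\tfrac1{64}\},\quad
\lambda_\tC=u(1-12u),\quad
\lambda_\tS=\min\{e,\tfrac1{64}\}.
\]
In all cases $\lambda\le e$. In units of $1/192$, the multipliers of $\tH,\tB,\tM,\tC,\tS$ are at most $6,3,6,4,3$. Their sum over a bin is at most $16$ units, the extreme cases being $\tM\tM\tC$ and $\tM\tC\tS\tS$. So we are done if $\delta\le1/6$.

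Assume $\delta>1/6$. Then all items have weight above $1/6$, and hence size above $1/6$. Since $\lambda\le e$, we are also done if the nominal weights sum to at most $5/4$. The only other combinations of types that fit in a bin are
\[
\tH\tC,\quad\tM\tM\tC,\quad\tB\tC\tS,\quad\tB\tC\tE,\quad\tM\tC\tS\tS,\quad\tM\tC\tS\tE.
\]
In the last three, some item $w$ has slot size at most $5/24$. Lemma~\ref{lemRules}(c) gives $\delta\le y_w$ and $\delta\le y_\tC-y_w$, contradicting $\delta>1/6$.

The first three combinations have nominal weight $4/3$. Define the \emph{credit} of an item as its nominal weight minus its charged weight. It is $e-\lambda\ge0$ for a high item and $e+r\lambda$ for a low item. We need total credit $1/12$. If $u=0$, then $\tC$ alone provides it, so let $u>0$. Let $\kappa$ be the total credit of the items other than $\tC$. It suffices to show
\begin{equation}\label{eqNeed}
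\kappa\ge u+\lambda_\tC=2u-12u^2,
\end{equation}
and the right side is at most $1/12$. If $\tC$ is low, then $\kappa+r_\tC\lambda_\tC\ge u$ suffices. Since $\lambda_\tC=4u(1-3y_\tC)$, a test of a low $\tC$ with gain $g$ reduces our task to
\begin{equation}\label{eqNeedLow}
\kappa\ge u-4ug.
\end{equation}
An item of type $\tH$ or $\tM$ with $e\ge1/8$ has enough credit by itself, so assume $e<1/8$ for these types. Such an item has credit at least $8e^2$. If it is low and has a test with gain $g$, its credit is at least $e+(1-8e)g$ for type $\tH$, and at least $e+(1/2-4e)g$ for type $\tM$.

\medskip\noindent\emph{Combination $\tH\tC$.}
Test the earlier item with $U$ consisting of the later one. The gain is $1/4+u-e>1/8$. If $\tH$ is earlier, its credit is at least $1/8$. If $\tC$ is earlier, then \eqref{eqNeedLow} asks for $\kappa\ge4u(e-u)$, and $4u(e-u)\le e^2$.

\medskip\noindent\emph{Combination $\tM\tM\tC$.}
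Call the medium items $\tM$ and $\tM'$ in order of arrival, with parameters $e$ and $e'$.

Suppose $\tC$ is first. Let $w$ be the medium item of smaller slot size. By Lemma~\ref{lemRules}(b), $x_\tC+2t_w\le1$. Testing $\tC$ with $U=\{w,w\}$ has gain $1/4+u-2e_w>0$. Then \eqref{eqNeedLow} asks for $\kappa\ge4u(2e_w-u)$, and $4u(2e_w-u)\le4e_w^2$.

Suppose $\tM$ is first and the second item is high. Test $\tM$ with $U$ consisting of the other two items. The gain exceeds $1/4-e-e'>0$, so
\[
\kappa\ge e+(\tfrac12-4e)(\tfrac14-e-e')+8e'^2\ge\tfrac18-\tfrac1{64}-\tfrac1{128}>\tfrac1{12}.
\]

From now on, $\tM$ is first and the second item is low. Any medium item $w$ that precedes $\tC$ satisfies $x_w+t_\tC\le2/3$ by Lemma~\ref{lemRules}(b). So it can be tested with $U=\{\tC,\tC\}$, with gain $2u-e_w$. If $w$ is high, this gives $e_w\ge2u$. If $w$ is low, its credit is at least
\begin{equation}\label{eqLowM}
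e_w+(\tfrac12-4e_w)(2u-e_w)\ge u-4u^2.
\end{equation}

Consider the order $\tM,\tM',\tC$. If $\tM$ is low, then \eqref{eqLowM}, applied twice, gives \eqref{eqNeed}. Let $\tM$ be high. If $t_\tM\le x_{\tM'}$, then $\{\tM,\tM,\tC\}$ is safe, although its weight is $5/4+u-2e>1$. So $x_{\tM'}<t_\tM$, and hence $t_{\tM'}\le t_\tM$. We can therefore test $\tM'$ with $P=\{\tM'\}$, $U=\{\tC\}$, and $F=\emptyset$. The deficit is $2e'$, as in the standard test, and the gain exceeds $1/4-2e'$. Thus $\kappa\ge1/8-e'+8e'^2\ge3/32>1/12$.

Consider the order $\tM,\tC,\tM'$. If $\tM$ is low, test $\tC$ with $U$ consisting of $\tM'$ and a substitute for $\tC$. This is possible since $x_\tC+t_{\tM'}\le2/3$, and the gain is $2u-e'$. By \eqref{eqLowM},
\[
\kappa\ge u-4u^2+8e'^2\ge u-8u^2+4ue',
\]
which is \eqref{eqNeedLow}. If $\tM$ is high, then $e\ge2u$. We may assume $8e^2<u$ and $8e'^2<u$, so that $u<1/32$ and $e,e'<1/16$. Test $\tC$ with $P=\{\tM\}$, $U=\{\tM'\}$, and $F$ a single substitute. The gain exceeds $1/8$, and the deficit is $e-2u<1/16$. Hence $r_\tC\lambda_\tC\ge2u(1-12u)>u$.

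\medskip\noindent\emph{Combination $\tB\tC\tS$.}
We measure weights in units of $1/192$, and write $b$ and $s$ for the values of $e$ for $\tB$ and $\tS$. Their multipliers are $\min\{b/2,3\}$ and $\min\{s,3\}$. Since $\{\tB,\tC\}$ is safe, $u\le b$. So if \eqref{eqNeed} fails, then
\[
\kappa<\min\{16,\ b+4,\ 2b\}.
\]
Assume this. The credit of $\tB$ is at least $b-3$. Hence $b<19$, the credit of $\tS$ is less than $7$, and $s<10$. One item of weight $y_\tB$ and two of weight $y_\tS$ have gain $g=48-b-2s>29-2s>0$.

If $\tS$ precedes $\tB$, then $x_\tS+t_\tB\le3/4$. Test $\tS$ with $U$ consisting of $\tB$ and a substitute for $\tS$. Its credit is at least $s+\min\{s,3\}(29-2s)/(4s)$. This is at least $29/4$ for $s\le3$, and at least $\sqrt{87}-3/2$ for $s>3$. Both values exceed $7$, a contradiction.

If $\tB$ precedes $\tS$, then $x_\tB+2t_\tS\le1$. Test $\tB$ with $U=\{\tS,\tS\}$ and $F=\{\tS\}$. We find that $\tB$ is low and $r_\tB\ge g/(b+s)$. Its credit is now at least $b$, so $b<16$ and $s<7$. If $b\le6$, then $r_\tB\ge28/13>2$, and $\kappa\ge2b$. If $b>6$, then
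\[
\kappa\ge b+\frac{3(32-2s)}{16+s}+(s-3)^+\ge b+\frac{78}{19}>b+4,
\]
as the middle expression is smallest at $s=3$. Both cases contradict our assumption.
\qed
\end{proof}

\begin{theorem}\label{thUpper}
We have $R\le5/4$. Hence, for every $\varepsilon>0$, a constant number of advice bits suffices for competitive ratio $5/4+\varepsilon$. If all items are larger than $1/3$, it suffices for ratio $(1+\sqrt2)/2+\varepsilon$.
\end{theorem}

\begin{proof}
Every item has charged weight at most $2$. Lemmas~\ref{lemCase1}--\ref{lemCase3} and the bound \eqref{eqDiscard} give
\[
\frac{\LP(\sigma)}{1+3\eta}\le\frac54\Big(\opt(\hat\sigma)+\frac nG+1\Big)+2K\Big(\frac3\eta+G+KG\Big)\frac nT.
\]
Choose $\eta$ small, then $G$ and $Q$ large, and then $T$ large. By \eqref{eqRound}, $5/4$ is admissible, and Theorem~\ref{thConst} applies.

If all items are larger than $1/3$, take $K=3$. Lemma~\ref{lemCase1} replaces $5/4$ by $1+\rho$, and the proof of Theorem~\ref{thConst} applies without containers.
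\qed
\end{proof}

\section{A Lower Bound on the Threshold}

The adversary of~\cite{BKLL} hides the role of items just below $1/2$ by means of a binary search. We let both items of an optimal bin take part in the search, so that an algorithm is uncertain about both.

A \emph{chain} is a random sequence defined by a capacity $C$, an open interval $I$, and a prescribed order of \emph{short} and \emph{long} items. Let $\theta$ be the midpoint of the current interval, which is initially $I$. The next item has size $\theta$ if it is short, and $C-\theta$ if it is long. An independent coin then declares the item \emph{good} or \emph{bad}. After a good short item or a bad long item, we keep the upper half of the interval. Otherwise, we keep the lower half.

Consider a short and a long item. Their total size is less than $C$ if the earlier one is good, and more than $C$ if it is bad. In a chain of at most $n$ items, the total differs from $C$ by at least $|I|2^{-n}$.

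Each item is given a weight and two parameters $\delta,d\in(0,1)$, and it is good with probability $d/(d+\delta)$. If an algorithm opens a bin with the item, we \emph{correct} its weight by $-\delta$ when it is good, and by $+d$ when it is bad. The following lemma also applies to concatenations of chains.

\begin{lemma}\label{lemMart}
Consider such a random sequence of length $n$ and total weight $W$. Suppose that every feasible bin has corrected weight at most $1$. For fixed $\varepsilon>0$, an algorithm with at most $\varepsilon^2n/2$ bits of advice uses at least $W-\varepsilon n$ bins with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Fix the advice string. The placement of an item is independent of its own coin, so the corrections are martingale differences bounded by $1$. By Azuma's inequality, their sum is below $-\varepsilon n$ with probability at most $e^{-\varepsilon^2n/2}$. The number of bins is at least $W$ plus this sum. Take a union bound over the advice strings.
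\qed
\end{proof}

\begin{theorem}\label{thLower}
Competitive ratio $1.2079$ requires $\Omega(n)$ bits of advice, and $R>1.2079$. If all items are larger than $1/3$, every ratio below $(1+\sqrt2)/2$ requires $\Omega(n)$ bits.
\end{theorem}

\begin{proof}
Let $a=\sqrt2/4$ and $b=(2+\sqrt2)/4$, so that $a+b=1+\rho$ and $(1-2a)(1-b)=\rho^2$. We use the following parameters. The last two columns show the corrected weight of an item that opens a bin.
\[
\begin{array}{ll|ccc|cc}
&&\ \text{weight}\ &\delta&d&\ \text{good}\ &\text{bad}\\\hline
\text{basic chain}&\text{short}&a&\rho&\ 1-2a\ &1-b&1-a\\
&\text{long}&b&\rho&1-b&1-a&1\\\hline
\text{second chain}\quad&\text{short, first block}\ &0.42&\ 0.26\ &0.16&0.16&0.58\\
&\text{long}&0.84&0.23&0.16&0.61&1\\
&\text{short, later blocks}\ &0.39&0.23&0.22&0.16&0.61
\end{array}
\]
Let $J$ be a large constant, and let $N$ tend to infinity. We ignore the rounding of block lengths. With probability $1-o(1)$, the numbers of good and bad items in all blocks are within $o(N)$ of their expectations.

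\medskip\noindent\emph{Items larger than $1/3$.}
The \emph{basic chain} has $2J$ blocks of $N/J$ items each, alternately short and long. Take $C=1$ and $I=(1/3,1/2)$. A bin holds at most two items and at most one long item, and a bad item fits with no later item of the other kind. By the table, every bin has corrected weight at most $1$.

The probabilities of being good for short and long items sum to $1$. So we can pair the good items of each block with the bad items of the next, leaving $O(N/J)+o(N)$ items unpaired. Thus $\opt\le N+O(N/J)+o(N)$, while $W=(1+\rho)N$. Lemma~\ref{lemMart} gives the claim.

\medskip\noindent\emph{General items.}
Let $n=\Theta(N)$ be the total length of the sequence described below, and let $\mu=2^{-n}/1000$. We begin with a basic chain of $767N$ short and $767N$ long items, with $C=1/3$ and $I=(0.14,0.15)$. Its weights and corrections are multiplied by $0.16$.

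It is followed by a \emph{second chain} with $C=1$ and $I=(1/3,1/3+\mu)$. The first block of this chain has $2478N$ short items, of which we expect $1534N$ to be bad and $944N$ to be good. Then come $J$ blocks, alternately long and short. The length of each is chosen so that its expected number of bad items equals the expected number of good items in the previous block. As $J\to\infty$, the expected number of good items in these $J$ blocks tends to
\[
944N\cdot\frac{16}{23}\cdot\frac{1+\frac{22}{23}}{1-\frac{16}{23}\cdot\frac{22}{23}}=3840N.
\]

Up to a fraction of the items that vanishes as $J$ and $N$ grow, the sequence can be packed as follows.
\begin{itemize}
\item There are $767N$ bins with a pair from the basic chain and two bad items from the first block of the second chain. They are feasible because a pair has size at most $1/3-10\mu$. Their weight is $0.16(1+\rho)+0.84=1+0.16\rho$.
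\item There are $944N$ bins with a good item of the first block and a bad item of the next block. Their weight is $1.26$.
\item There are $3840N$ bins with a good item of a later block and a bad item of the next block. Their weight is $1.23$.
\end{itemize}
So $W/\opt$ is, in the limit, at least
\[
1+\frac{767\cdot0.16\rho+944\cdot0.26+3840\cdot0.23}{5551}=1.2079005\ldots
\]

It remains to bound the corrected weight of an arbitrary bin. If the bin is opened by an item of the second chain, the bound of $1$ follows from the table as before. Suppose it is opened by an item of the basic chain.

If it contains a long item or two short items of the second chain, then it has no further item of that chain, and these items weigh at most $0.84$. The remaining space is less than $1/3+\mu$. So the items of the basic chain obey the same restrictions as above: there are at most two, at most one is long, and a bad item is followed by no item of the other kind. Their corrected weight is therefore at most $0.16$.

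Otherwise, the bin has at most one item of the second chain, and this item is short. Each item of the basic chain weighs at most $3/4$ times its size, and the correction is less than $0.05$. The corrected weight is at most $\max\{0.42+\frac34\cdot\frac23,\ \frac34\}+0.05<1$.

By Lemma~\ref{lemMart}, every ratio below $1.2079005$ requires $\Omega(n)$ bits. Theorem~\ref{thConst} then gives $R>1.2079$.
\qed
\end{proof}

\section{Concluding Remarks}

For bin packing, sublinear advice gives no better ratio than constant advice, up to an arbitrarily small $\varepsilon$. The numerical value of the common threshold $R$ remains open. Theorem~\ref{thLower} rules out the natural candidate $(1+\sqrt2)/2$, but we expect $R$ to be close to it. Any improvement of the bound $5/4$ can come from the analysis alone, since the algorithm is already optimal. Our analysis uses only recipes that branch once.

The number of advice bits, although independent of the input, grows extremely fast as $\varepsilon$ decreases. It would be interesting to know whether $\mathrm{poly}(1/\varepsilon)$ bits suffice.

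\end{document}
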